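\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[linktocpage=true,colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corr}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\pt{\partial}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cL{\mathcal L}
\DeclareMathOperator\GG{G}
\DeclareMathOperator\GL{GL}

\begin{document}
\title[A short proof of real analyticity for Laplacian flow]{Laplacian flow for closed \texorpdfstring{{\boldmath $\GG_2$}}{G2} structures: a short proof of real analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lotay and Wei that a smooth solution to the Laplacian flow for closed $\GG_2$ structures, on any open set, is real analytic at each positive time. In local coordinates which solve the heat equation, the flow is a parabolic system with scalar principal part, and analyticity follows from the implicit function theorem. No estimates for curvature or torsion are needed.
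\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a $7$-manifold. A family $\varphi(t)$ of $\GG_2$ structures on $M$, with induced metrics $g(t)$, solves the Laplacian flow for closed $\GG_2$ structures if
\begin{equation}\label{flow}
  \frac{\pt}{\pt t}\varphi=\Delta_\varphi\varphi,\qquad d\varphi=0,
\end{equation}
where $\Delta_\varphi=dd^*+d^*d$ is the Hodge Laplacian of $g(t)$.

Bryant \cite{Bryant} proposed \eqref{flow} as a means of deforming closed $\GG_2$ structures to torsion-free ones. On compact manifolds, short-time existence is due to Bryant and Xu \cite{BX}, and Shi-type estimates to Lotay and Wei \cite{LW1}. The purpose of this paper is to give a simpler proof of the following regularity theorem, also due to Lotay and Wei \cite[Theorem 1.1]{LW}.

\begin{thm}\label{main}
Let $U\subset M$ be open and let $\varphi(t)$, $t\in[0,T_0]$, be a smooth solution of \eqref{flow} on $U$. Then $(U,\varphi(t),g(t))$ is real analytic whenever $0<t\leq T_0$.
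\end{thm}

Real analyticity is understood with respect to the normal coordinates of $g(t)$; see \S\ref{sec:criterion}. No compactness, completeness or curvature bound is assumed. The unique continuation results of \cite{LW} are consequences of Theorem \ref{main}, as is the following.

\begin{corr}\label{soliton}
If a closed $\GG_2$ structure $\varphi$ on $M$ satisfies the soliton equation $\Delta_\varphi\varphi=\lambda\varphi+\cL_X\varphi$, for a constant $\lambda$ and a smooth vector field $X$, then $(M,\varphi)$ is real analytic.
\end{corr}

The proof in \cite{LW} adapts the method of Bando \cite{Bando} and Kotschwar \cite{Kot} for Ricci flow, which has since been applied to the modified Laplacian coflow by Li and Li \cite{LL}. One derives evolution equations for all covariant derivatives of the curvature, the torsion and $\varphi$, tracks the growth of the constants with the order, localizes using Shi-type estimates, and converts the result into bounds in normal coordinates. This yields explicit derivative estimates, which are not part of Theorem \ref{main} and which we do not reprove.

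Our approach uses none of these steps. In \S\ref{sec:caloric} we choose local coordinates solving the linear heat equation of $g(t)$. In such \emph{caloric coordinates} the flow reads
\[
  \pt_t\varphi=g^{ab}\pt_a\pt_b\varphi+F(\varphi,\pt\varphi)
\]
with $F$ real analytic. In \S\ref{sec:local} we translate the solution by a vector $\xi$ near a given point, leaving it unchanged further away. The translate solves an equation which is analytic in $\xi$, so by the implicit function theorem it depends analytically on $\xi$. Evaluating at the point gives the theorem. Besides the standard pointwise identities for closed $\GG_2$ structures, we quote only the Schauder theory of a scalar linear equation and the implicit function theorem.

The ideas involved have earlier sources, and our contribution is to combine them. Caloric coordinates are a local form of DeTurck's trick \cite{DeT}, and a parabolic analogue of the harmonic coordinates in \cite{DK}; Deruelle, Schulze and Simon \cite{DSS} used them for Ricci flow. Parabolic gauge fixings of \eqref{flow} are given in \cite{BX,BV}. Lemma \ref{lem:symbol} below is a coordinate version of the symbol computation for Ricci-harmonic flows \cite{Dwi,FFLMS}, a class known to contain \eqref{flow} (see \cite[\S6.1]{RH}). Spatial analyticity for parabolic systems is classical \cite{Fri}, but we prove the case we need, by the parameter trick of Masuda \cite{Mas} and Angenent \cite{Ang} as localized by Escher, Pr\"uss and Simonett \cite{EPS}. The work closest in method is that of Shao \cite{Shao}, who applied this trick to the Ricci--DeTurck flow on compact manifolds.

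\section{Preliminaries}\label{sec:prelim}

\subsection{Closed \texorpdfstring{$\GG_2$}{G2} structures}

A $\GG_2$ structure is a $3$-form $\varphi$ whose components, in any coordinates, lie in the open $\GL(7,\R)$-orbit $\Lambda^3_+\subset\Lambda^3(\R^7)^*$ of forms with stabilizer $\GG_2$. Its metric is $g_{ij}=(\det b)^{-1/9}b_{ij}$, where
\[
  b_{ij}\,dx^1\wedge\dots\wedge dx^7=\tfrac16(\pt_i\lrcorner\varphi)\wedge(\pt_j\lrcorner\varphi)\wedge\varphi .
\]
Thus $g$, $g^{-1}$ and $\psi=*_\varphi\varphi$ are real analytic functions of $\varphi\in\Lambda^3_+$. The torsion tensor $T$ is given by (see \cite{Kar})
\begin{equation}\label{torsion}
  \nabla_i\varphi_{jkl}=T_i^{\ m}\psi_{mjkl},\qquad T_i^{\ j}=\tfrac1{24}\nabla_i\varphi_{lmn}\psi^{jlmn}.
\end{equation}
We write $Rc$ for the Ricci endomorphism and $\Delta=\nabla^i\nabla_i$ for the rough Laplacian. A matrix $A=(A_i^l)$ acts on $\varphi$ by
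\[
  (A\diamond\varphi)_{ijk}=A_i^l\varphi_{ljk}+A_j^l\varphi_{ilk}+A_k^l\varphi_{ijl}.
\]
The following identities go back to Bryant \cite{Bryant}; for this notation see \cite[\S\S2--3]{LW1}.

\begin{prop}\label{prop:closed}
If $d\varphi=0$, then $\nabla^iT_{ij}=0$ and
\[
  \Delta_\varphi\varphi=h\diamond\varphi,\qquad\text{where}\quad h_{ij}=-R_{ij}-\tfrac13|T|^2g_{ij}-2T_i^{\ k}T_{kj}.
\]
\end{prop}

\subsection{Two tools from analysis}\label{sec:tools}

Fix $\alpha\in(0,1)$ and, for $r>0$, let
\[
  Q=Q_r=\{(x,t)\in\R^n\times\R : |x|\leq r,\ -r^2\leq t\leq0\}.
\]
Let $C^\alpha$ and $C^{2+\alpha}$ be the usual parabolic H\"older spaces on $Q$. The first is a Banach algebra with the norm
\[
  \|f\|_\alpha=\sup_Q|f|+\sup_{(x,t)\neq(x',t')}\frac{|f(x,t)-f(x',t')|}{(|x-x'|+|t-t'|^{1/2})^\alpha}.
\]
We use the closed subspaces
\begin{align*}
  \cX&=\{w\in C^{2+\alpha}: w=0\text{ for }|x|=r,\ \ w=\pt_tw=0\text{ for }t=-r^2\},\\
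  \cY&=\{f\in C^{\alpha}: f=0\text{ for }t=-r^2\}.
\end{align*}
Throughout, $\chi$ denotes a smooth function on $\R^n\times\R$ which equals $1$ near the origin and has compact support in $\{|x|<r,\ |t|<r^2\}$.

\begin{thm}[Schauder theory; {\cite[Chapter IV, Theorem 5.2]{LSU}}]\label{schauder}
Let $L=\pt_t-a^{ij}\pt_i\pt_j-b^i\pt_i$ be a scalar operator with smooth coefficients on $Q$ and with $(a^{ij})$ positive definite. Then $L:\cX\to\cY$ is an isomorphism. If $f$ is smooth on $Q$ and vanishes near $t=-r^2$, then $L^{-1}f$ is smooth on $Q$.
\end{thm}

\begin{thm}[Implicit function theorem; {\cite[Theorem 15.3]{Dei}}]\label{ift}
Let $E_1,E_2$ be Banach spaces and let $G(\xi,w)$ be a real analytic map from a neighbourhood of the origin in $\R^n\times E_1$ to $E_2$. Suppose that $G(0,0)=0$ and that $D_wG(0,0)$ is an isomorphism. Then, near the origin, the zero set of $G$ is the graph of a real analytic map $\xi\mapsto w(\xi)$.
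\end{thm}

\section{Criterion for real analyticity}\label{sec:criterion}

As in \cite[\S3]{LW}, we call $(U,\varphi,g)$ \emph{real analytic} if $U$ has a real analytic atlas of normal coordinate systems for $g$ in which the components of $\varphi$ and $g$ are real analytic. It is enough to check analyticity in coordinates of our own choosing.

\begin{lem}\label{lem:criterion}
Let $\varphi$ be a $\GG_2$ structure on $U$. If every point lies in a smooth chart in which the components of $\varphi$ are real analytic, then $(U,\varphi,g)$ is real analytic.
\end{lem}

\begin{proof}
In such a chart $y$ the metric is real analytic, so geodesics depend analytically on their initial data. Hence, for each $q$ in the domain of $y$, the map $y\circ\exp_q$ is an analytic diffeomorphism near $0\in T_qU$. If $\tilde y$ is another such chart around $q$, then
\[
  \tilde y\circ y^{-1}=(\tilde y\circ\exp_q)\circ(y\circ\exp_q)^{-1}
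\]
is analytic near $y(q)$. These charts therefore define a real analytic structure on $U$, for which $\varphi$, $g$ and hence the exponential maps are analytic. In particular, all normal coordinate systems belong to this structure.
\end{proof}

\section{Laplacian flow and caloric coordinates}\label{sec:caloric}

We first compute the velocity of the flow in arbitrary coordinates.

\begin{lem}\label{lem:symbol}
There is a real analytic map $F:\Lambda^3_+\times(\Lambda^3(\R^7)^*)^7\to\Lambda^3(\R^7)^*$ such that every closed $\GG_2$ structure $\varphi$ on an open subset of $\R^7$ satisfies
\[
  \Delta_\varphi\varphi+\cL_W\varphi=g^{ab}\pt_a\pt_b\varphi+F(\varphi,\pt\varphi),\qquad\text{where}\quad W^l=g^{ab}\Gamma^l_{ab}.
\]
\end{lem}

\begin{proof}
Write $\equiv$ for equality up to universal real analytic functions of $(\varphi,\pt\varphi)$. The Christoffel symbols, $T$ and $\nabla\psi$ are such functions. By Proposition \ref{prop:closed} and \eqref{torsion}, we have $\Delta_\varphi\varphi\equiv-Rc\diamond\varphi$ and
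\[
  \Delta\varphi_{jkl}=(\nabla^iT_i^{\ m})\psi_{mjkl}+T_i^{\ m}\nabla^i\psi_{mjkl}\equiv0 .
\]
We are therefore free to insert the rough Laplacian:
\begin{equation}\label{key}
  \Delta_\varphi\varphi\equiv\Delta\varphi-Rc\diamond\varphi .
\end{equation}
Define matrices by $(\Gamma_b)_i^l=\Gamma^l_{bi}$ and $(\pt W)_i^l=\pt_iW^l$. The coordinate formulae
\begin{gather*}
  \nabla_b\varphi=\pt_b\varphi-\Gamma_b\diamond\varphi,\qquad
  \cL_W\varphi=W^l\pt_l\varphi+\pt W\diamond\varphi,\\
  R_i^l=g^{ab}\bigl(\pt_i\Gamma^l_{ab}-\pt_a\Gamma^l_{bi}+\Gamma^l_{im}\Gamma^m_{ab}-\Gamma^l_{am}\Gamma^m_{bi}\bigr)
\end{gather*}
give
\begin{align*}
  \Delta\varphi&\equiv g^{ab}\pt_a\pt_b\varphi-(g^{ab}\pt_a\Gamma_b)\diamond\varphi,\\
  -Rc\diamond\varphi&\equiv(g^{ab}\pt_a\Gamma_b)\diamond\varphi-\pt W\diamond\varphi,\\
  \cL_W\varphi&\equiv\pt W\diamond\varphi .
\end{align*}
Adding these three lines and using \eqref{key} proves the lemma.
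\end{proof}

The term $\cL_W\varphi$ is exactly what appears when the coordinates move by the heat equation. In the next statement we translate time so that the instant of interest is $t=0$.

\begin{prop}\label{prop:caloric}
Let $\varphi(t)$, $t\in[-t_0,0]$, be a smooth solution of \eqref{flow} on $U$, where $t_0>0$, and let $p\in U$. For $t\leq0$ close to $0$ there is a smooth family of charts $y_t$ near $p$, with $y_0(p)=0$, in which the components $u(\cdot,t)$ of $\varphi(t)$ satisfy
\begin{equation}\label{system-G2}
  \pt_tu=g^{ab}(u)\,\pt_a\pt_bu+F(u,\pt u)
\end{equation}
on some cylinder $Q_{r'}$.
\end{prop}

\begin{proof}
Take normal coordinates $x$ for $g(0)$ at $p$, and a cylinder $Q=Q_r$ in these coordinates on which the flow is defined. Let $L=\pt_t-\Delta_{g(t)}$, acting on functions, and for $0<\epsilon<1$ set
\[
  f^l=\Delta_{g(t)}x^l,\qquad f^l_\epsilon(x,t)=\chi(x/\epsilon,t/\epsilon)\,f^l(x,t).
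\]
Since the coordinates are normal, $f^l(0,0)=0$. Hence $f^l_\epsilon=O(\epsilon)$ and its first derivatives in $(x,t)$ are $O(1)$, so $\|f^l_\epsilon\|_\alpha=O(\epsilon^{1-\alpha})$. By Theorem \ref{schauder}, the functions
\[
  y^l=x^l+L^{-1}f^l_\epsilon
\]
are smooth on $Q$ and converge to $x^l$ in $C^{2+\alpha}$ as $\epsilon\to0$. Moreover, $Ly^l=f^l_\epsilon-f^l$ vanishes near $(0,0)$. Fix $\epsilon$ so small that $(\pt_iy^l)(0,0)$ is invertible, and subtract constants so that $y(0,0)=0$. By the inverse function theorem, $(x,t)\mapsto(y(x,t),t)$ is a diffeomorphism between neighbourhoods of the origin in $\{t\leq0\}$. On these neighbourhoods, made smaller if necessary, the charts $y_t=y(\cdot,t)$ satisfy $\pt_ty^l=\Delta_{g(t)}y^l$.

Define $u$ by $\varphi(t)=y_t^*u(t)$. Then $u(t)$ is a closed $\GG_2$ structure, and
\[
  y_t^*(\Delta_uu)=\Delta_\varphi\varphi=\pt_t\varphi=y_t^*(\pt_tu+\cL_Zu),\qquad Z=(\pt_ty)\circ y_t^{-1}.
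\]
Computing in the coordinates $y_t$, we have $Z^l=\Delta_{g(t)}y^l=-g^{ab}\Gamma^l_{ab}=-W^l$. Thus $\pt_tu=\Delta_uu+\cL_Wu$, which is \eqref{system-G2} by Lemma \ref{lem:symbol}.
\end{proof}

\section{Local real analyticity}\label{sec:local}

\subsection{The parameter trick}

\begin{prop}\label{prop:analytic}
Let $\mathcal O\subset\R^N$ be open. Let $a^{ij}:\mathcal O\to\R$ and $F:\mathcal O\times\R^{nN}\to\R^N$ be real analytic, with $(a^{ij})$ symmetric and positive definite. If $u:Q_r\to\mathcal O$ is a smooth solution of
\begin{equation}\label{system}
  \pt_tu=a^{ij}(u)\,\pt_i\pt_ju+F(u,\pt u),
\end{equation}
where $\pt u=(\pt_1u,\dots,\pt_nu)$, then $u(\cdot,0)$ is real analytic near $0$.
\end{prop}

\begin{proof}
As $r\to0$, the $C^\alpha$ distance on $Q_r$ between $(u,\pt u)$ and its value at the origin tends to zero. After decreasing $r$, the Taylor series of $a^{ij}$ and $F$ at this value therefore converge absolutely in the Banach algebra $C^\alpha$ for all arguments close to $(u,\pt u)$. So substitution into $a^{ij}$ and $F$ is a real analytic operation on a $C^\alpha$ neighbourhood of $(u,\pt u)$. We fix this $r$ and take $Q,\cX,\cY,\chi$ as in \S\ref{sec:tools}.

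For small $\xi\in\R^n$, define $\Theta_\xi:Q\to Q$ and vector fields $D_\mu$, depending on $\xi$, by
\[
  \Theta_\xi(x,t)=(x+\chi(x,t)\xi,\,t),\qquad
  D_\mu=\pt_\mu-\frac{\pt_\mu\chi}{1+\xi^k\pt_k\chi}\,\xi^j\pt_j,
\]
where $\mu\in\{t,1,\dots,n\}$. The chain rule gives $D_\mu(f\circ\Theta_\xi)=(\pt_\mu f)\circ\Theta_\xi$ for every smooth $f$. For small $(\xi,w)\in\R^n\times\cX^N$, put $v=u+w$ and
\[
  G(\xi,w)=D_tv-a^{ij}(v)\,D_iD_jv-F(v,D_1v,\dots,D_nv).
\]
The function $w_\xi=u\circ\Theta_\xi-u$ is smooth and vanishes outside the support of $\chi$, so it lies in $\cX^N$. It tends to zero in $\cX^N$ as $\xi\to0$, because it is smooth in $(\xi,x,t)$. Composing \eqref{system} with $\Theta_\xi$ gives
\begin{equation}\label{zero}
  G(\xi,w_\xi)=0 .
\end{equation}

We check the hypotheses of Theorem \ref{ift}. The coefficients of $D_\mu$ and $D_iD_j$ are polynomials in $\xi$, the derivatives of $\chi$, and $(1+\xi^k\pt_k\chi)^{-1}$, and the last of these is a geometric series converging in $C^\alpha$. Together with the first paragraph, this shows that $G$ is real analytic with values in $(C^\alpha)^N$. At $t=-r^2$ we have $D_\mu=\pt_\mu$, while $w$, $\pt w$, $\pt^2w$ and $\pt_tw$ vanish. Hence $G$ takes values in $\cY^N$, by \eqref{system}.

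The derivative $D_wG(0,0):\cX^N\to\cY^N$ has the form
\[
  w\longmapsto Lw-(B^i\pt_iw+Cw),\qquad L=\pt_t-a^{ij}(u)\,\pt_i\pt_j,
\]
for smooth matrix-valued functions $B^i$ and $C$. The operator $L$ acts on each component separately, so it is an isomorphism by Theorem \ref{schauder}, and the lower order part is compact by the Arzel\`a--Ascoli theorem. By the Fredholm alternative, it remains to prove injectivity. If $w$ is in the kernel, then
\[
  L|w|^2=-2a^{ij}\langle\pt_iw,\pt_jw\rangle+2\langle w,B^i\pt_iw+Cw\rangle\leq K|w|^2
\]
for some constant $K$, and the maximum principle applied to $e^{-Kt}|w|^2$ gives $w=0$.

By Theorem \ref{ift} and \eqref{zero}, the map $\xi\mapsto w_\xi\in\cX^N$ is real analytic near $0$. Evaluation at the origin is a bounded linear map and $\chi(0,0)=1$, so
\[
  u(\xi,0)=u(0,0)+w_\xi(0,0)
\]
is a real analytic function of $\xi$ near $0$.
\end{proof}

\subsection{Completing the proof}

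\begin{proof}[Proof of Theorem \ref{main}]
Fix $t_0\in(0,T_0]$ and $p\in U$, and apply Proposition \ref{prop:caloric} to $\varphi(t_0+t)$, $t\in[-t_0,0]$. The system \eqref{system-G2} has the form \eqref{system} with $\mathcal O=\Lambda^3_+$. By Proposition \ref{prop:analytic}, the components of $\varphi(t_0)$ in the chart $y_0$ are real analytic near $p$. Since $p$ is arbitrary, Lemma \ref{lem:criterion} shows that $(U,\varphi(t_0),g(t_0))$ is real analytic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{soliton}]
Let $\rho(t)=(1+\frac23\lambda t)^{3/2}$ and let $\phi_t$ be the local flow of $\rho(t)^{-2/3}X$, with $\phi_0$ the identity. Near any point, $\rho(t)\phi_t^*\varphi$ solves \eqref{flow} on some interval $[-\delta,0]$ and equals $\varphi$ at $t=0$. Now apply Theorem \ref{main} and Lemma \ref{lem:criterion}.
\end{proof}

\begin{rem}
Apart from its diffeomorphism invariance, the flow entered the argument only through \eqref{key}. The same proof therefore applies to the Ricci-harmonic flow of $\GG_2$ structures \cite{Dwi}, which need not be closed. With $g$ in place of $\varphi$, it also gives the theorem of Bando and Kotschwar for Ricci flow, since $\Delta g=0$ and $Rc\diamond g$ is twice the Ricci tensor.
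\end{rem}

\begin{thebibliography}{99}

\bibitem{Ang} S.~B.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Bando} S.~Bando, \emph{Real analyticity of solutions of Hamilton's equation}, Math. Z. \textbf{195} (1987), 93--97.

\bibitem{BV} L.~Bedulli and L.~Vezzoni, \emph{A remark on the Laplacian flow and the modified Laplacian co-flow in $\GG_2$-geometry}, arXiv:2005.03332.

\bibitem{Bryant} R.~L.~Bryant, \emph{Some remarks on $\GG_2$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

\bibitem{BX} R.~L.~Bryant and F.~Xu, \emph{Laplacian flow for closed $\GG_2$-structures: short time behavior}, arXiv:1101.2004.

\bibitem{Dei} K.~Deimling, \emph{Nonlinear functional analysis}, Springer, Berlin, 1985.

\bibitem{DSS} A.~Deruelle, F.~Schulze and M.~Simon, \emph{On the regularity of Ricci flows coming out of metric spaces}, arXiv:1904.11870.

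\bibitem{DeT} D.~M.~DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem{DK} D.~M.~DeTurck and J.~L.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 249--260.

\bibitem{Dwi} S.~Dwivedi, \emph{Ricci-harmonic flow of $\GG_2$ and $\mathrm{Spin}(7)$-structures}, arXiv:2601.05210.

\bibitem{EPS} J.~Escher, J.~Pr\"uss and G.~Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in: Evolution equations, Lecture Notes in Pure and Appl. Math. \textbf{234}, Dekker, New York, 2003, 167--190.

\bibitem{FFLMS} D.~Fadel, U.~Fowdar, E.~Loubeau, A.~J.~Moreno and H.~N.~S\'a Earp, \emph{Flows of geometric structures II}, arXiv:2607.23231.

\bibitem{Fri} A.~Friedman, \emph{On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. \textbf{7} (1958), 43--59.

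\bibitem{Kar} S.~Karigiannis, \emph{Flows of $\GG_2$-structures, I}, Q. J. Math. \textbf{60} (2009), 487--522.

\bibitem{Kot} B.~Kotschwar, \emph{A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow}, Bull. Lond. Math. Soc. \textbf{45} (2013), 153--158.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and quasi-linear equations of parabolic type}, Transl. Math. Monogr. \textbf{23}, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{LL} C.~Li and Y.~Li, \emph{Real analyticity of the modified Laplacian coflow}, arXiv:2409.06283.

\bibitem{LW1} J.~D.~Lotay and Y.~Wei, \emph{Laplacian flow for closed $\GG_2$ structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal. \textbf{27} (2017), 165--233.

\bibitem{LW} J.~D.~Lotay and Y.~Wei, \emph{Laplacian flow for closed $\GG_2$ structures: real analyticity}, Comm. Anal. Geom. \textbf{27} (2019), 73--109; arXiv:1601.04258.

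\bibitem{Mas} K.~Masuda, \emph{On the regularity of solutions of the nonstationary Navier--Stokes equations}, in: Approximation methods for Navier--Stokes problems, Lecture Notes in Math. \textbf{771}, Springer, Berlin, 1980, 360--370.

\bibitem{Shao} Y.~Shao, \emph{A family of parameter-dependent diffeomorphisms acting on function spaces over a Riemannian manifold and applications to geometric flows}, arXiv:1309.2043.

\bibitem{RH} \emph{Local curvature and torsion estimates for Ricci-harmonic $\GG_2$-flows}, preprint, arXiv:2612.43283.

\end{thebibliography}
\end{document}
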